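\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[General sheaves over weighted projective lines]{General sheaves over weighted projective lines:\\ a short proof in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Crawley-Boevey's theorems on general sheaves over weighted projective lines, in his abstract setting of hereditary categories. They concern the canonical decomposition, subobjects of a general object, the general dimension of Ext, and an algorithm computing all of these. We describe both subobjects and morphisms by chains of monomorphisms, which form open subsets of vector spaces. The proofs work in every characteristic and dispense with one of the three original axioms.
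\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $\CC$ satisfy:
\begin{itemize}
\item[(H)] $\CC$ is a hereditary abelian $k$-category with finite-dimensional Hom and Ext spaces.
\item[(T)] Every object lies in $\Fac T$ for some tilting object $T$.
\end{itemize}
Here $\Fac T$ and $\add T$ consist of the quotients and the direct summands, respectively, of the objects $T^m$, and $T$ is \emph{tilting} if $\Fac T=\{X\mid \Ext^1(T,X)=0\}$.

The \emph{type} of an object $X$ is its class $[X]\in K_0(\CC)$. The \emph{rank} of a morphism is the type of its image. Let $K^+$ be the set of types of objects, and $P_T$ the set of types of objects of $\Fac T$. The Euler form is
$\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$.
For $\alpha,\beta\in K^+$, let $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ be the least dimensions of $\Hom(X,Y)$ and $\Ext^1(X,Y)$ with $[X]=\alpha$ and $[Y]=\beta$.

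The \emph{general object} of a given type is understood as in \cite{CB}; the definition is recalled in Section~\ref{s:general}. We write $\gamma\into\alpha$ if the general object of type $\alpha$ has a subobject of type $\gamma$. We call $\alpha$ \emph{generally indecomposable} if the general object of type $\alpha$ is indecomposable.

\begin{main}
Let $\alpha,\beta,\gamma\in K^+$.
\begin{itemize}
\item[(A)] There is an expression $\alpha=\beta_1+\dots+\beta_m$, unique up to order, such that the general object of type $\alpha$ is a direct sum of indecomposables of types $\beta_i$. This \emph{canonical decomposition} is characterized by the conditions that each $\beta_i$ is generally indecomposable and $\ext(\beta_i,\beta_j)=0$ for $i\ne j$.

\item[(B)] We have $\gamma\into\gamma+\beta$ if and only if $\ext(\gamma,\beta)=0$. If $\ext(\gamma,\beta)\neq0$, the general object of type $\gamma+\beta$ has no subobject of type $\gamma$.

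\item[(C)] We have
\begin{align*}
\ext(\alpha,\beta)
&=\max\{-\langle\alpha-\eta,\beta-\eta\rangle\mid \alpha-\eta\into\alpha,\ \eta\into\beta\}\\
&=\max\{-\langle\delta,\beta-\eta\rangle\mid \delta\into\alpha,\ \eta\into\beta\}.
\end{align*}

\item[(D)] For $\alpha\ne0$ the following are equivalent.
\begin{enumerate}
\item $\alpha$ is generally indecomposable.
\item The general object of type $\alpha$ has endomorphism algebra $k$.
\item There is no expression $\alpha=\beta+\gamma$ with $\beta,\gamma\neq0$, $\beta\into\alpha$ and $\gamma\into\alpha$.
\item $\langle\beta,\alpha\rangle-\langle\alpha,\beta\rangle>0$ whenever $\beta\into\alpha$ and $\beta\ne0,\alpha$.
\end{enumerate}

\item[(E)] The category of coherent sheaves on a weighted projective line satisfies \textup{(H)} and \textup{(T)}. For this category there is a recursive algorithm computing $\ext$, $\hom$, the relation $\into$ and the canonical decomposition.
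\end{itemize}
\end{main}

\subsection*{Previous results}
For quivers this theory is due to Kac \cite{Kac} and Schofield \cite{S}. Crawley-Boevey \cite{CB96} extended Schofield's subrepresentation criterion to positive characteristic using Schubert calculus. Derksen and Fei \cite{DF} proved analogues of (A) and (B) for projective presentations over finite-dimensional algebras in characteristic zero.

In the present setting, (A)--(E) are the five main results of Crawley-Boevey \cite{CB}, numbered 1.1--1.5 in the arXiv version. We know of no other proof of them. That paper assumes characteristic zero for the ``only if'' part of (B), for (D) and for (E). It also assumes a third axiom (R): rank partitions each $\Hom(X,Y)$ into finitely many locally closed sets, and the monomorphisms and the epimorphisms form open sets. (The arXiv version prints $\min$ in (C). This is a misprint; its proof gives $\max$.)

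\subsection*{What is new}
We need neither characteristic zero nor (R), and we use no result of \cite{CB}. The simplifications are as follows.
\begin{itemize}
\item A morphism is encoded by three composable monomorphisms. Part (C) then follows by choosing a morphism of maximal rank and comparing two dimensions (Proposition~\ref{p:key}). This replaces the rank stratifications, auxiliary varieties and diagram chases of \cite[\S6]{CB}.
\item A subobject is encoded by two composable monomorphisms. Parts (A) and (B) follow from the composition map, through its differential and the dimensions of its fibres. No group action or generic smoothness is used.
\item The algorithm is a single recursion, formula \eqref{e:rec}, which visibly terminates. This replaces the torsion decomposition, parabolic bundles and degree bounds of \cite[\S8]{CB}. The verification of (R) in \cite[\S7]{CB} also disappears.
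\end{itemize}

We keep from \cite{CB} the use of presentations by tilting objects and of objects with smallest endomorphism algebra. The deduction of (D) follows \cite{CB,S}. Counting morphisms of a given rank in two ways is Schofield's idea \cite{S}, and Lemma~\ref{l:W} is the device of Happel and Ringel \cite[Lemma 4.1]{HR}. The comparison of fibres in the proof of (B) is in the spirit of the dimension arguments for Horn inequalities in \cite{Bel,BVW}.

We use the following standard facts about a morphism $V\to V'$ of irreducible varieties. Every nonempty fibre has dimension at least $\dim V-\dim V'$. If the morphism is dominant, the fibres over a nonempty open set are nonempty and have exactly this dimension. We also use that smooth morphisms are open.

\section{Preliminaries}

For tilting $T$, the class $\Fac T$ is closed under quotients and extensions. By (T) we can \emph{enlarge} $T$, that is, replace it by a tilting object $S$ such that $\Fac S$ contains $\Fac T$ and finitely many further given objects.

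If $0\ne X\in\Fac T$, then $\langle T,X\rangle=\dim\Hom(T,X)>0$. Hence only the zero object has type $0$, and $K^+$ is the positive cone of a partial order on $K_0(\CC)$.

The next two lemmas are standard tilting theory.

\begin{lem}\label{l:W}
For every $h\colon X\to Y$ there is an object $W\supseteq X$ such that $h$ extends to an epimorphism $W\to Y$ with kernel $\Ker h$.
\end{lem}

\begin{proof}
By heredity, $\Ext^1(\Coker h,X)\to\Ext^1(\Coker h,\Ima h)$ is onto. Lift the class of the extension $Y$.
\end{proof}

\begin{lem}\label{l:tilt}
Let $T$ be a tilting object.
\begin{itemize}
\item[(a)] Every $X\in\Fac T$ has the form $B/A$ with $A,B\in\add T$, and one can take $B=T^{\langle T,X\rangle}$. In any such presentation, if a subobject of $X$ lies in $\Fac T$, then its preimage in $B$ lies in $\add T$.
\item[(b)] An object of $\add T$ is determined up to isomorphism by its type.
\item[(c)] A given $\beta$ is a sum of two elements of $P_T$ in only finitely many ways. Hence morphisms $X\to Y$ with $X,Y\in\Fac T$ and $[Y]=\beta$ have only finitely many ranks.
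\end{itemize}
\end{lem}

\begin{proof}
(a) A basis of $\Hom(T,X)$ gives an epimorphism $T^{\langle T,X\rangle}\to X$ which stays surjective under $\Hom(T,-)$. Its kernel therefore lies in $\Fac T$. It remains to show that if $N\subseteq B\in\add T$ and $N\in\Fac T$, then $N\in\add T$. Write $N=T^m/N'$ with $N'\in\Fac T$. Then $\Ext^1(N,N')$ is a quotient of $\Ext^1(B,N')=0$, so $N$ is a summand of $T^m$.

(b) Let $T_1,\dots,T_n$ be the distinct indecomposable summands of $T$. For any $X$, the universal extension $0\to X\to E\to T^m\to0$ has $E\in\Fac T$. So the $[T_i]$ generate $K_0(\CC)$, by (a).

For nonzero $h\colon T_i\to T_j$, Lemma~\ref{l:W} gives an exact sequence $0\to T_i\to W\oplus\Ima h\to T_j\to0$, which splits. By Krull--Schmidt, $\Ima h$ is isomorphic to $T_i$ or $T_j$, so $h$ is mono or epi. A proper epimorphism followed by a proper monomorphism would be neither. Thus a cycle of nonzero non-isomorphisms among the $T_i$ would consist only of monomorphisms or only of epimorphisms, which the partial order forbids. So the matrix $(\langle T_i,T_j\rangle)$ is unitriangular after reordering, and the $[T_i]$ form a basis.

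(c) By the proof of (b), the integers $\langle T_i,\eta\rangle$ determine $\eta$. If $\eta,\beta-\eta\in P_T$, then $0\le\langle T_i,\eta\rangle\le\langle T_i,\beta\rangle$. For a morphism $h$, use $\beta=[\Ima h]+[\Coker h]$.
\end{proof}

\begin{lem}\label{l:open}
Let $A,B\in\CC$. The monomorphisms form an open subset $\Mono(A,B)$ of $\Hom(A,B)$. The epimorphisms also form an open subset, and their kernels all lie in $\Fac T$ for a single tilting object $T$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:tilt}(c), the kernels of morphisms $f\colon A\to B$ have finitely many types. Choose $T$ with all these types in $P_T$. If $\Ker f\ne0$, then $\dim\Hom(T,\Ker f)\ge\langle T,\Ker f\rangle>0$. So $f$ is mono exactly when $\Hom(T,f)$ is injective, an open condition.

For each tilting $T$ with $A,B\in\Fac T$, the open set $\{f\mid\Hom(T,f)\text{ is onto}\}$ consists of the epimorphisms with kernel in $\Fac T$. These sets form a directed family whose union is the set of all epimorphisms. Since $\Hom(A,B)$ is a noetherian space, one of them equals the union.
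\end{proof}

\section{General objects}\label{s:general}

A \emph{$T$-chart} for $\alpha$ is a nonempty set $\Mono(A,B)$ with $T$ tilting, $A,B\in\add T$ and $[B]-[A]=\alpha$. It is smooth and irreducible of dimension $\langle A,B\rangle$. A point $\theta$ represents the object $\Coker\theta$. By Lemma~\ref{l:tilt}(a,b), each $\alpha\in P_T$ has a \emph{full} $T$-chart, one representing all objects of type $\alpha$ in $\Fac T$. A $T$-chart for a tuple of types is a product of $T$-charts.

A property of isomorphism classes holds for the \emph{general} object (or tuple) of a given type if it holds on a nonempty open subset of some chart. The definition in \cite{CB} uses full charts, which makes no difference by the next lemma.

\begin{lem}\label{l:chart}
A property holding on a nonempty open subset of one chart holds on a nonempty open subset of every chart for the same type or tuple of types.
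\end{lem}

\begin{proof}
It suffices to compare a $T$-chart $M'=\Mono(A',B')$ with a full $S$-chart $M=\Mono(A,B)$, where $\Fac T\subseteq\Fac S$. Put $E=B\oplus A'$. Let $Z$ be the variety of complexes
\[
0\to A\xrightarrow{\ i=\binom{\theta}{f}\ }E\xrightarrow{\ p=(g\ \ \phi)\ }B'\to0
\]
with $\theta\in M$, $\phi\in M'$ and $p$ epi. By comparing types, such a complex is exact, and the epimorphism $\Coker\theta\to\Coker\phi$ induced by $g$ is an isomorphism.

The projection $Z\to M'$ is onto. Indeed, each $\Coker\phi$ is isomorphic to some $\Coker\theta$, and the isomorphism lifts to a map $g$ since $\Ext^1(B,A')=0$.

At a point of $Z$, the maps
\[
\Hom(A,E)\xrightarrow{\ p\circ-\ }\Hom(A,B')\xleftarrow{\ -\circ i\ }\Hom(E,B')
\]
are onto, because $\Ext^1(A,A)=0=\Ext^1(B',B')$. Read the equation $pi=0$ as linear in $i$, and then as linear in $p$. This exhibits $Z$ as an open subset of a vector bundle over an open subset of $\Hom(E,B')$, and likewise of $\Hom(A,E)$. So both projections $M\leftarrow Z\to M'$ are smooth, hence open. The same holds for products of such projections.

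By irreducibility, a nonempty open subset of either chart meets the image of $Z$. Its preimage in $Z$ then maps onto a nonempty open subset of the other chart.
\end{proof}

Consequently finitely many general properties hold simultaneously for the general object or tuple. Also, if $\alpha\in P_T$, the general object of type $\alpha$ lies in $\Fac T$.

For points $\theta\colon A\to B$ and $\phi\colon A'\to B'$ of $T$-charts, with cokernels $X$ and $Y$, define
\[
d_{\theta,\phi}\colon\Hom(A,A')\oplus\Hom(B,B')\to\Hom(A,B'),\qquad (f,g)\mapsto g\theta-\phi f.
\]
We have $\Ext^1(X,Y)=\Hom(A,Y)/\Hom(B,Y)\theta$, and $\Hom(A,-)$ and $\Hom(B,-)$ are exact on $0\to A'\to B'\to Y\to0$. Therefore
\begin{equation}\label{e:ext}
\Coker d_{\theta,\phi}\cong\Ext^1(X,Y).
\end{equation}
So $\dim\Ext^1(X,Y)$ is upper semicontinuous, and the general pair of types $(\alpha,\beta)$ has $\dim\Ext^1(X,Y)=\ext(\alpha,\beta)$. Taking $\phi=\theta$ and using the Euler form, we see that the general object minimizes $\dim\End X$ within its type.

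For subobjects $D\subseteq X$ and $H\subseteq Y$, heredity makes $\Ext^1(X,Y)\to\Ext^1(D,Y/H)$ surjective. Applied to the general pair, this gives
\begin{equation}\label{e:mono}
\ext(\alpha,\beta)\ \ge\ \ext(\delta,\beta-\eta)\ \ge\ -\langle\delta,\beta-\eta\rangle
\qquad\text{if }\delta\into\alpha,\ \eta\into\beta.
\end{equation}

\begin{lem}\label{l:bound}
Given $\alpha,\gamma\in K^+$, there is a tilting object $T$ such that the general object of type $\alpha$ and all its subobjects of type $\gamma$ lie in $\Fac T$.
\end{lem}

\begin{proof}
Choose $S$ with $\alpha\in P_S$. The general $X$ is a quotient of $B=S^{\langle S,\alpha\rangle}$. If $Y\subseteq X$ has type $\gamma$, then $X/Y\cong\Coker\phi$ with $\phi$ in a fixed full $S$-chart $\Mono(A',B')$. Lift $B\to X/Y$ to $g\colon B\to B'$. The kernel of the epimorphism $(g\ \ \phi)\colon B\oplus A'\to B'$ is isomorphic to the preimage of $Y$ in $B$, so it maps onto $Y$. By Lemma~\ref{l:open}, one enlargement $T$ of $S$ has all these kernels in $\Fac T$.
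\end{proof}

\section{Two monomorphisms: the canonical decomposition}

\begin{prop}\label{p:sub}
Suppose that $\ext(\gamma,\beta)=0$ and that the general pair of types $(\gamma,\beta)$ has a property $Q$. Then the general object $X$ of type $\gamma+\beta$ has a subobject $Y$ of type $\gamma$ such that $(Y,X/Y)$ has $Q$. If also $\ext(\beta,\gamma)=0$, we can take $Y$ to be a direct summand.
\end{prop}

\begin{proof}
Choose $Y_0,Z_0$ of types $\gamma,\beta$ with $\Ext^1(Y_0,Z_0)=0$, and choose $T$ with both in $\Fac T$. By Lemma~\ref{l:tilt}(a), the chain $0\subseteq Y_0\subseteq Y_0\oplus Z_0$ lifts to a chain $A\subseteq N\subseteq B$ in $\add T$. Consider the composition map
\begin{equation}\label{e:mu}
\mu\colon\Mono(A,N)\times\Mono(N,B)\to\Mono(A,B),\qquad(a,b)\mapsto ba.
\end{equation}
Its source is a chart for $(\gamma,\beta)$, its target is a chart for $\gamma+\beta$, and there are exact sequences
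\[
0\to\Coker a\to\Coker ba\to\Coker b\to0.
\]
The differential $(f,g)\mapsto ga+bf$ of $\mu$ has the same image as $d_{a,b}$. By \eqref{e:ext} it is onto at the pair of inclusions. Hence $\mu$ is dominant, and so is its restriction to a nonempty open set where $Q$ holds. For the last assertion, add the condition $\Ext^1(X/Y,Y)=0$ to $Q$.
\end{proof}

\begin{proof}[Proof of \textup{(A)}]
Call $\alpha=\sum_{i=1}^m\beta_i$ \emph{admissible} if the $\beta_i$ are generally indecomposable and $\ext(\beta_i,\beta_j)=0$ for $i\ne j$. In that case the general tuple $(X_i)$ has $\Ext^1(X_i,X_j)=0$ for all $i\ne j$, so $\ext(\beta_1,\alpha-\beta_1)=\ext(\alpha-\beta_1,\beta_1)=0$. By Proposition~\ref{p:sub} and induction on $m$, the general object of type $\alpha$ is a direct sum of indecomposables of types $\beta_i$. By Krull--Schmidt, at most one expression has this last property. It remains to show that an admissible expression exists.

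Fix $T$ with $\alpha\in P_T$ and induct on $\langle T,\alpha\rangle$. We may assume that $\alpha$ is nonzero and not generally indecomposable. Then some $X\in\Fac T$ minimizing $\dim\End X$ in type $\alpha$ decomposes as $Y\oplus Z$ with $Y,Z\ne0$. A nonsplit sequence $0\to Z\to E\to Y\to0$ would give
\[
\dim\End E\le\dim\Hom(X,E)<\dim\End X,
\]
since the projection $X\to Y$ would not lift to $E$. Thus $\Ext^1(Y,Z)=0$, and likewise $\Ext^1(Z,Y)=0$.

By induction, $[Y]$ and $[Z]$ have admissible expressions. Their terms are types of direct summands of the general objects, by the first paragraph. So by \eqref{e:mono} they together form an admissible expression for $\alpha$.
\end{proof}

\section{Three monomorphisms: Ext and subobjects}

Given $A_0,A_1,A_2,A_3\in\add T$, write $M_{ij}=\Mono(A_i,A_j)$ and $n_{ij}=\langle A_i,A_j\rangle=\dim\Hom(A_i,A_j)$. Bilinearity gives
\begin{equation}\label{e:n}
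\bigl\langle[A_1]-[A_0],\,[A_3]-[A_2]\bigr\rangle=n_{13}-n_{03}-n_{12}+n_{02}.
\end{equation}

\begin{prop}\label{p:key}
Let $S$ be tilting and $\alpha,\beta\in P_S$. There is $\eta$ with $\eta,\beta-\eta\in P_S$ such that
\[
\alpha-\eta\into\alpha,\qquad\eta\into\beta,\qquad\ext(\alpha,\beta)=-\langle\alpha-\eta,\beta-\eta\rangle.
\]
\end{prop}

\begin{proof}
Put $e=\ext(\alpha,\beta)$. Call a pair $(X,Y)$ of types $(\alpha,\beta)$ \emph{good} if $X,Y\in\Fac S$ and $\dim\Ext^1(X,Y)=e$. The general pair is good. Among all morphisms $h\colon X\to Y$ with $(X,Y)$ good, choose one whose rank $\eta$ is maximal; this is possible by Lemma~\ref{l:tilt}(c). Clearly $\eta,\beta-\eta\in P_S$.

Take $W$ as in Lemma~\ref{l:W}, and enlarge $S$ to $T$ so that $\Ker h,W\in\Fac T$. Lift the chain $0\subseteq\Ker h\subseteq X\subseteq W$ to a chain $A_0\subseteq A_1\subseteq A_2\subseteq A_3$ in $\add T$. The successive quotients have types $\alpha-\eta$, $\eta$, $\beta-\eta$, and
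\[
A_2/A_0\cong X,\qquad A_3/A_1\cong Y.
\]
Let $U\subseteq M_{02}\times M_{13}$ be the set of points representing good pairs. It is nonempty. It is open by semicontinuity of $\dim\Ext^1$, since $\Fac S$ is defined by $\Ext^1(S,-)=0$. Consider the variety of commutative squares
\[
Z=\{(\theta,\phi,a,c)\in U\times M_{01}\times M_{23}\mid c\theta=\phi a\}.
\]
By \eqref{e:ext}, $d_{\theta,\phi}$ has constant rank $n_{03}-e$ on $U$, so its kernels form a vector bundle over $U$. The variety $Z$ is open in this bundle and contains the square of inclusions. Hence $Z$ is irreducible, it dominates $U$, and
\begin{equation}\label{e:dimZ}
\dim Z=n_{02}+n_{13}+n_{01}+n_{23}-n_{03}+e.
\end{equation}

A point of $Z$ induces a morphism $\Coker\theta\to\Coker\phi$ with image $(cA_2+\phi A_1)/\phi A_1$. Its rank is therefore
\[
\eta+[(cA_2+\phi A_1)/cA_2].
\]
Maximality of $\eta$ forces $\phi A_1\subseteq cA_2$. So $\phi=cb$ for a unique $b\in M_{12}$, and then $c\theta=cba$ gives $\theta=ba$. Thus
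\[
(a,b,c)\mapsto(ba,\,cb,\,a,\,c)
\]
is a bijective morphism onto $Z$ from the open subset of $M_{01}\times M_{12}\times M_{23}$ where $(ba,cb)\in U$. Hence $\dim Z=n_{01}+n_{12}+n_{23}$. Comparing with \eqref{e:dimZ} and using \eqref{e:n} gives $e=-\langle\alpha-\eta,\beta-\eta\rangle$.

Finally, since $Z$ dominates $U$, the general $(\theta,\phi)$ has the form $(ba,cb)$. Then $\Coker\theta$ contains $\Coker a$, of type $\alpha-\eta$, and $\Coker\phi$ contains $\Coker b$, of type $\eta$.
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
By \eqref{e:mono}, every number in either set is at most $\ext(\alpha,\beta)$. By Proposition~\ref{p:key}, this value occurs in both sets.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Put $\alpha=\gamma+\beta$. If $\ext(\gamma,\beta)=0$, then $\gamma\into\alpha$ by Proposition~\ref{p:sub}. For the remaining assertions, use Proposition~\ref{p:key} to write
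\[
\ext(\gamma,\beta)=-\langle\gamma-\eta,\beta-\eta\rangle,\qquad\gamma-\eta\into\gamma,\qquad\eta\into\beta.
\]
Choose $T$ as in Lemma~\ref{l:bound}, simultaneously for subobjects of types $\gamma-\eta$, $\gamma$ and $\gamma+\eta$. Let $M_{03}=\Mono(A_0,A_3)$ be a $T$-chart for $\alpha$. Suppose that $\Coker\theta$ has a subobject of type $\gamma$ for a dense set of $\theta\in M_{03}$. We must show that $\ext(\gamma,\beta)=0$.

By Lemma~\ref{l:tilt}(a,b), there is $N\in\add T$ of type $[A_0]+\gamma$ such that the composition map \eqref{e:mu} for $A_0,N,A_3$ is dominant. It remains dominant on a nonempty open set where the two cokernels have subobjects of types $\gamma-\eta$ and $\eta$ respectively. So the general $\Coker\theta$ has nested subobjects of types $\gamma-\eta$ and $\gamma+\eta$. By Lemma~\ref{l:tilt}(a,b) again, the general $\theta$ is a composite of monomorphisms
\[
A_0\xrightarrow{a}A_1\xrightarrow{b}A_2\xrightarrow{c}A_3,
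\]
with fixed $A_1,A_2\in\add T$ satisfying $[A_1]-[A_0]=\gamma-\eta$ and $[A_3]-[A_2]=\beta-\eta$.

For $j=2,3$, let $\mu_j\colon M_{01}\times M_{1j}\to M_{0j}$ be composition. We have just shown that $\mu_3$ is dominant. Since $c$ is mono, $(a',b')\mapsto(a',cb')$ maps $\mu_2^{-1}(ba)$ injectively into $\mu_3^{-1}(\theta)$. For general $\theta$ we get
\[
n_{01}+n_{12}-n_{02}\ \le\ \dim\mu_2^{-1}(ba)\ \le\ \dim\mu_3^{-1}(\theta)\ =\ n_{01}+n_{13}-n_{03}.
\]
By \eqref{e:n} this says $\langle\gamma-\eta,\beta-\eta\rangle\ge0$. Hence $\ext(\gamma,\beta)=0$.
\end{proof}

\begin{proof}[Proof of \textup{(D)}]
(2)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(3). An expression as in (3) gives $\ext(\beta,\gamma)=\ext(\gamma,\beta)=0$ by (B). The general object then decomposes, by Proposition~\ref{p:sub}.

(3)$\Rightarrow$(2). Choose $T$ with $\alpha\in P_T$. There are finitely many expressions $\alpha=\beta+\gamma$ with $\beta,\gamma\in P_T\setminus\{0\}$. For each, (3) and (B) show that the general $X\in\Fac T$ of type $\alpha$ does not have subobjects of both types $\beta$ and $\gamma$. The image and kernel of a nonzero noninvertible endomorphism would be such subobjects, as the kernel has the same type as the cokernel. So $\End X$ is a division algebra, and equals $k$.

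(2)$\Rightarrow$(4). Take $X$ of type $\alpha$ with $\End X=k$ and with a subobject $Y$ of type $\beta$. Then $\Hom(X/Y,Y)=0$ and $\Ext^1(X/Y,Y)\ne0$. With (B) this gives $\langle\alpha-\beta,\beta\rangle<0\le\langle\beta,\alpha-\beta\rangle$, which implies (4).

(4)$\Rightarrow$(3). Given an expression as in (3), the inequalities for $\beta$ and $\gamma$ add up to $0>0$.
\end{proof}

\section{The algorithm}

\begin{prop}
Let $T$ be tilting and $\alpha,\beta\in P_T$. Then
\begin{equation}\label{e:rec}
\ext(\alpha,\beta)=\max_\eta\,\{-\langle\alpha,\beta\rangle,\ \ext(\alpha,\beta-\eta)\},
\end{equation}
where the term $-\langle\alpha,\beta\rangle$ is always included, and $\eta$ runs over the nonzero elements of $P_T$ with $\beta-\eta\in P_T$ and $\ext(\eta,\beta-\eta)=0$.
\end{prop}

\begin{proof}
By (B), the last condition means $\eta\into\beta$. So every term is at most $\ext(\alpha,\beta)$, by \eqref{e:mono}. Now take $\eta$ from Proposition~\ref{p:key}. If $\eta=0$, then $\ext(\alpha,\beta)=-\langle\alpha,\beta\rangle$. Otherwise $\eta$ is in the stated range, and by \eqref{e:mono}
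\[
\ext(\alpha,\beta-\eta)\ge-\langle\alpha-\eta,\beta-\eta\rangle=\ext(\alpha,\beta).\qedhere
\]
\end{proof}

By Lemma~\ref{l:tilt}(c), the right side of \eqref{e:rec} calls on finitely many values of $\ext$. Each has both arguments in $P_T$, and its second argument satisfies $0\le\langle T,\beta-\eta\rangle<\langle T,\beta\rangle$. So the recursion terminates. To run it we only need the Euler form and the monoid $P_T$.

\begin{proof}[Proof of \textup{(E)}]
Let $\CC$ be the category of coherent sheaves on a weighted projective line with weights $p_i$. Its line bundles $\OO(\vec x)$ are indexed by the ordered abelian group with positive generators $\vec x_i$ and relations $p_i\vec x_i=\vec c$. We write $\rk$ for the usual rank of a sheaf. We use the following basic facts from \cite{GL}.
\begin{itemize}
\item $\CC$ satisfies (H), and $T=\bigoplus_{0\le\vec x\le\vec c}\OO(\vec x)$ is tilting. For its summands, $\dim\Hom(\OO(\vec x),\OO(\vec y))$ is $2$ if $(\vec x,\vec y)=(0,\vec c)$, is $1$ for the other pairs $\vec x\le\vec y$, and is $0$ otherwise. This determines the Euler form.
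\item Nonzero subsheaves of line bundles have rank one. Sheaves of rank zero have finite length, and $\Ext^1(T,-)$ vanishes on them.
\item The simple sheaves are fixed by the twist by $\vec c$. Their types are $s=[\OO(\vec c)]-[\OO]$ and $s_{ij}=[\OO(j\vec x_i)]-[\OO((j-1)\vec x_i)]$ for $1\le j\le p_i$.
\item For every sheaf $X$, $\Ext^1(T,X(m\vec c))=0$ for $m\gg0$ (Serre vanishing).
\end{itemize}
The last fact gives (T), since each $T(-m\vec c)$ is tilting.

We claim that \emph{$P_T$ is the monoid generated by $[\OO]$, $s$ and the $s_{ij}$}. These types lie in $P_T$. Conversely, each summand $\OO(\vec x)$ of $T$ contains $\OO$ with a quotient of finite length. So any quotient of $T^m$ has a finite filtration whose factors are simple or are quotients of $\OO$. A proper quotient of $\OO$ has finite length, and the claim follows.

As $\langle T,-\rangle$ is positive on these finitely many generators, we can list all $\eta\in P_T$ with $\langle T,\eta\rangle$ below any given bound. So we can test membership in $P_T$ and list the expressions of an element as a sum of two others. Thus \eqref{e:rec} computes $\ext$ on $P_T\times P_T$.

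Twisting by $\vec c$ is an autoequivalence, so it preserves everything we want to compute. It acts on types by $\alpha\mapsto\alpha+(\rk\alpha)s$, as one checks on the generators. Since $s=\sum_js_{ij}$ for each $i$, every element of $K_0(\CC)$ of positive rank lies in $P_T$ after sufficiently many twists. Types of sheaves of rank zero already lie in $P_T$. Hence
\[
K^+=P_T\cup\{\alpha\mid\rk\alpha>0\},
\]
so membership in $K^+$ is decidable. Given finitely many elements of $K^+$, we twist them simultaneously until they all lie in $P_T$.

This computes $\ext(\alpha,\beta)$ and $\hom(\alpha,\beta)=\ext(\alpha,\beta)+\langle\alpha,\beta\rangle$ for all $\alpha,\beta\in K^+$. By (B), $\gamma\into\alpha$ holds exactly when $\alpha-\gamma\in K^+$ and $\ext(\gamma,\alpha-\gamma)=0$.

Finally, for $0\ne\alpha\in P_T$, search for $\alpha=\beta+\gamma$ with $\beta,\gamma\in P_T\setminus\{0\}$ and $\ext(\beta,\gamma)=\ext(\gamma,\beta)=0$. By the proof of (A), if there is no such expression then $\alpha$ is generally indecomposable. If there is one, the canonical decomposition of $\alpha$ is obtained by joining those of $\beta$ and $\gamma$, which we compute by recursion on $\langle T,\alpha\rangle$.
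\end{proof}

\begin{thebibliography}{9}
\bibitem{BVW} V. Baldoni, M. Vergne and M. Walter, \emph{Horn conditions for quiver subrepresentations and the moment map}, arXiv:1901.07194.
\bibitem{Bel} P. Belkale, \emph{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. 15 (2006), 133--173.
\bibitem{CB96} W. Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996), 363--366.
\bibitem{CB} W. Crawley-Boevey, \emph{General sheaves over weighted projective lines}, Colloq. Math. 113 (2008), 119--149; arXiv:math/0512079.
\bibitem{DF} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015), 210--237; arXiv:0911.4913.
\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, in: Singularities, representation of algebras, and vector bundles, Lecture Notes in Math. 1273, Springer, 1987, 265--297.
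\bibitem{HR} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.
\bibitem{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra 78 (1982), 141--162.
\bibitem{S} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) 65 (1992), 46--64.
\end{thebibliography}
\end{document}
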